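# A short proof of Fujiwara's uniform exponent theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara proved that, for an acylindrical action on a hyperbolic graph, there is a constant $M$ such that $a^n,b^m$ freely generate a quasi-isometrically embedded free group for all independent loxodromic elements $a,b$ and all $n,m\ge M$. We give a short proof from the definitions, with an explicit $M$. It uses no axes or quasi-geodesics and has no case distinction on the position of $a$ and $b$. It also shows that only the element with the larger translation length needs to be raised to a power.

## 1. Introduction

Let a group $G$ act by isometries on a geodesic metric space $X$. We write $|x-y|$ for the distance, $[x,y]$ for a geodesic, and
$$|g|_x=|x-gx|,\qquad \tau(g)=\lim_{N\to\infty}\frac{|g^N|_x}{N},\qquad (x,y)_o=\tfrac12\big(|o-x|+|o-y|-|x-y|\big).$$
An element $g$ is *loxodromic* if $\tau(g)>0$. Two loxodromic elements $a,b$ are *independent* if $[a^i,b^j]\ne1$ for all nonzero $i,j$.

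Call $(g,h)$ a *Schottky pair* if $g,h$ freely generate a free group whose orbit maps to $X$ are quasi-isometric embeddings. Every nontrivial element of such a group is loxodromic, since its $N$th power has word length at least $N$.

An action on a graph is *acylindrical* if for each $R>0$ there are $K(R),L(R)\ge1$ with the following property: given two vertices at distance at least $L(R)$, at most $K(R)$ elements move both by at most $R$.

**Theorem A** (Fujiwara [F2]). *Let $G$ act acylindrically on a graph whose geodesic triangles are $\delta_0$-slim, where $\delta_0>0$.*

1. *There is $M$, depending only on $\delta_0$, $K(20\delta_0)$ and $L(20\delta_0)$, such that $(a^n,b^m)$ is a Schottky pair for all independent loxodromic $a,b\in G$ and all $n,m\ge M$.*
2. *For each such $a,b$ there is $N$ such that $(a^n,b^m)$ is a Schottky pair whenever $nm\neq0$ and $\max\{|n|,|m|\}\ge N$.*

In [F2], $M$ may also depend on acylindricity at scale $200\delta_0$.

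**Theorem B** (Fujiwara [F2]). *For each compact orientable surface $S$ there is $M(S)$ such that, for all independent pseudo-Anosov $a,b\in\mathrm{Mod}(S)$ and all $n,m\ge M(S)$, the elements $a^n,b^m$ freely generate a convex cocompact, purely pseudo-Anosov free group. For fixed $a,b$, the same conclusion holds for all but finitely many pairs $(n,m)$ with $nm\ne0$.*

We deduce both from one statement. Its hypotheses involve a number $\delta>0$ and integers $K,L\ge1$.

* **(H)** If $u\in[o,x]$, $v\in[o,y]$ and $|o-u|=|o-v|\le(x,y)_o$, then $|u-v|\le\delta$.
* **(A)** Every geodesic of length $L\delta$ contains two points such that at most $K$ elements of $G$ move both by at most $5\delta$.

**Theorem C.** *Assume* (H) *and* (A), *and put $C=3K+L$ and $M=30000\,C^2$. If $a,b\in G$ are independent loxodromic elements and*
$$|n|\,\tau(a)\ \ge\ M\max\{\tau(a),\tau(b)\},$$
*then $(a^n,b)$ is a Schottky pair.*

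### Previous work

With exponents depending on $a$ and $b$, freeness in Theorem B is due to Ivanov [Iv] and McCarthy [Mc], and convex cocompactness to Farb and Mosher [FM]. Fujiwara made one exponent uniform in [F1] and both in [F2]. I know of no other proof of the uniform statement. A related one-sided ping-pong argument, between a loxodromic element and an elliptic subgroup, is given by Abbott and Dahmani [AD, Proposition 2.1], with an exponent depending on the data.

The difficulty in Theorem A arises when $\tau(b)$ is much smaller than $\tau(a)$. The axes may then overlap for a length comparable to $\tau(a)$, and no uniform power of $b$ clears the overlap.

Fujiwara distinguishes three regimes, according to the translation lengths and the overlap. He treats them with two different ping-pong arguments (Propositions 2 and 7; numbering follows the 2009 arXiv version of [F2]). Each splits according to whether the axes overlap, and each needs a second pass with a subdivided path to obtain the quasi-isometric embedding. The argument is then adapted to elements without geodesic quasi-axes.

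### What is new

We choose a base point $o$ by nearly minimizing the two-point function $|a|_o+|o-p|+|b|_p$. A covering argument then gives a single inequality,
$$(a^io,\ b^ka^jo)_o\le \mathrm{const}\cdot\max\{\tau(a),\tau(b)\}\qquad\text{for all } i,j \text{ and all } k\ne0 .$$
It holds whether $b^k$ is short or long, and wherever the axes lie. One application of the standard chain lemma to the blocks $a^ib^k$ then gives freeness and the quasi-isometric embedding together. This replaces all the cases and subdivisions above.

Theorem C is also stronger than Theorem A. It removes the bound on the overlap assumed in [F2, Proposition 7], and it gives a threshold in Theorem A(2) that is linear in the ratio of the translation lengths.

The tools in Section 2 are known in substance, and we prove them in full. Lemma 1 goes back to Gromov [Gr]; for this form see [Go, Lemma 3.7]. Lemma 2 is folklore. Lemma 3 is a version of [DGO, Proposition 5.31]. Lemma 4(i) is due to Bowditch [Bo], and Lemma 4(ii) uses the classical commutator argument, as in [F2, Lemma 5]. Choosing a single base point of small joint displacement is also a standard idea; see [BF, FT].

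## 2. Four lemmas

In Sections 2 and 3 we assume (H) and (A), and rescale the metric so that $\delta=1$. The following facts are immediate from the definitions:

* $(x,y)_o+(o,y)_x=|o-x|$, and $|o-x|-|x-y|\le(x,y)_o\le|o-x|$;
* $|g|_x\le|g|_y+2|x-y|$, and $|g|_{hx}=|g|_x$ if $h$ commutes with $g$;
* $|g^i|_x\ge\tau(g^i)=|i|\tau(g)$, and $\tau$ is invariant under conjugation.

By (H) and the first identity, each side of a triangle lies within $1$ of the union of the other two. Moreover,
$$(x,z)_o\ge\min\{(x,y)_o,(y,z)_o\}-1. \tag{1}$$
Indeed, if $t$ is the minimum, the points of $[o,x]$ and $[o,z]$ at distance $t$ from $o$ are at most $2$ apart. Hence $|x-z|\le|o-x|+|o-z|-2t+2$.

**Lemma 1** (chains). *Let $c\ge0$. Suppose that $(x_{i-1},x_{i+1})_{x_i}\le c$ for $0<i<N$, and that $|x_{i-1}-x_i|>2c+2$ for $0<i\le N$. Then*
$$|x_0-x_N|\ge\sum_{i=1}^N\big(|x_{i-1}-x_i|-2c-2\big).$$

*Proof.* It suffices to show that $(x_0,x_{i+1})_{x_i}\le c+1$ for $0\le i<N$, since this says that $|x_0-x_{i+1}|\ge|x_0-x_i|+|x_i-x_{i+1}|-2c-2$. The case $i=0$ is trivial. If the bound holds for $i-1$, then
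$$(x_{i-1},x_0)_{x_i}=|x_{i-1}-x_i|-(x_0,x_i)_{x_{i-1}}>c+1.$$
Since $(x_{i-1},x_{i+1})_{x_i}\le c$, inequality (1) gives the bound for $i$. ∎

**Lemma 2** (sliding). *Let $\gamma:[0,\ell]\to X$ be a geodesic from $x$ to $y$, and let $g$ move $x$ and $y$ by at most $r$, where $r\ge1$. Define the shift $s(g)=|x-gy|-\ell\in[-r,r]$. Then*
$$|g\gamma(t)-\gamma(t+s(g))|\le2\qquad\text{for } r\le t\le\ell-r,$$
*and $g$ moves every point of $\gamma$ by at most $3r$.*

*Proof.* Write $s=s(g)$. Since $(x,gx)_{gy}\ge\ell-r\ge\ell-t$, the point $g\gamma(t)$ is within $1$ of the point $u\in[gy,x]$ at distance $\ell-t$ from $gy$. Since
$$|x-u|=t+s\le|x-gy|-r\le(y,gy)_x,$$
the point $u$ is within $1$ of $\gamma(t+s)$. This proves the first claim. So these points $\gamma(t)$ move by at most $r+2\le3r$. Every other point of $\gamma$ is within $r$ of an endpoint, and also moves by at most $3r$. ∎

**Lemma 3** (counting). *If $r\ge1$ and $|x-y|\ge Cr$, then at most $Cr$ elements move both $x$ and $y$ by at most $r$.*

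*Proof.* Let $\gamma$ be a geodesic from $x$ to $y$. Its length is at least $2r+L$. Choose two points of $\gamma([r,r+L])$ as in (A). If two of the elements in question, $g$ and $h$, have $|s(g)-s(h)|\le1$, then by Lemma 2 the element $h^{-1}g$ moves both chosen points by at most $5$. So each unit interval contains the shifts of at most $K$ elements. Finally, $[-r,r]$ is covered by at most $3r$ unit intervals, and $3K\le C$. ∎

**Lemma 4.** *Let $g\in G$ be loxodromic.*

*(i) $\tau(g)\ge1/C$.*

*(ii) Let $h\in G$ satisfy $g^i\ne h^j$ unless $i=j=0$. For $r\ge1$, the set of points moved at most $r$ by both $g$ and $h$ has diameter at most $26Cr$.*

*Proof.* Fix $x\in X$ and $k\ge1$. An element commuting with $g^k$ moves $x$ and $g^{kN}x$ by the same amount. Taking $N$ large in Lemma 3, we obtain, for every $\rho\ge1$:
$$\text{at most } C\rho \text{ elements commute with } g^k \text{ and move } x \text{ by at most } \rho. \tag{2}$$

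(i) The $N$ distinct elements $g,\dots,g^N$ move $x$ by at most $N\tau(g)+o(N)$. Apply (2) and let $N\to\infty$.

(ii) No $g^k$ with $k\ge1$ commutes with $h$. Otherwise the $N^2$ distinct elements $g^{ki}h^j$ with $1\le i,j\le N$, which move $x$ by $O(N)$, would contradict (2). Hence the $8C+1$ commutators
$$c_i=(g^ih)^{-1}hg^i,\qquad 0\le i\le8C,$$
are distinct.

Suppose that $g$ and $h$ move both ends of a geodesic $\gamma$ of length at least $26Cr$ by at most $r$. For $0\le i\le 8C$, the element $g^i$ moves these ends by at most $8Cr$. Let $t=9Cr$ or $t=17Cr$. Applying Lemma 2 twice shows that each of $g^ih\gamma(t)$ and $hg^i\gamma(t)$ is within $4$ of $\gamma\big(t+s(g^i)+s(h)\big)$. So every $c_i$ moves both $\gamma(9Cr)$ and $\gamma(17Cr)$ by at most $8$. These points are at least $8C$ apart, and Lemma 3 allows only $8C$ such elements, a contradiction. ∎

## 3. Proof of Theorem C

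Put
$$T=\max\{\tau(a),\tau(b)\},\qquad r=T+6,\qquad E=420\,Cr.$$
By Lemma 4(i) we have $r\le7CT$, so the hypothesis on $n$ gives
$$|n|\tau(a)\ge10E. \tag{3}$$

By independence, Lemma 4(ii) applies to $g=a$, $h=b$. It also applies to $g=a$, $h=b^kab^{-k}$ for $k\ne0$. Indeed, if $a^i=b^ka^jb^{-k}$, comparing translation lengths gives $i=\pm j$. Then $b^{2k}$ commutes with $a^j$, so $i=j=0$.

### Step 1. The base point

Let
$$\Phi(x,y)=|a|_x+|x-y|+|b|_y,$$
and choose $o,p\in X$ with $\Phi(o,p)<\inf\Phi+1$. We claim that
$$|a|_o\le r\qquad\text{and}\qquad|b|_p\le r. \tag{4}$$

Suppose that $|a|_o>\tau(a)+6$. Then $(o,a^2o)_{ao}>2$, since otherwise Lemma 1, applied to $o,ao,a^2o,\dots$ with $c=2$, would give $\tau(a)\ge|a|_o-6$. Let $z\in[o,ao]$ be at distance $2$ from $o$. By (H), $az$ is within $1$ of the point of $[o,ao]$ at distance $2$ from $ao$. Thus $|a|_z\le|a|_o-3$, and so $\Phi(z,p)\le\Phi(o,p)-1$, which is impossible. The argument for $b$ and $p$ is the same.

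### Step 2. The key inequality

We claim that
$$(a^io,\ b^ka^jo)_o\le E\qquad\text{for all } i,j,k\in\mathbb Z \text{ with } k\ne0. \tag{5}$$

Join $o$ to $q=b^ka^jo$ by the path $P$ made of the four geodesics
$$[o,p],\qquad[p,b^kp],\qquad b^k[p,o],\qquad b^k[o,a^jo].$$
Let $Z=\{z\in X:|a|_z\le4r\}$. Each of the four geodesics meets $Z$ in a set of diameter at most $104Cr$, for the following reasons.

* *First and third geodesics.* If $z\in Z\cap b^l[o,p]$, where $l\in\{0,k\}$, then
$$\Phi(o,p)-1<\Phi(z,b^lp)\le4r+\big(|o-p|-|z-b^lo|\big)+|b|_p .$$
So $z$ is within $4r+1$ of the endpoint $b^lo$.

* *Second and fourth geodesics.* Let $h=b$ for the second and $h=b^kab^{-k}$ for the fourth. By (4), $h$ moves the ends of the geodesic by at most $r$. By Lemma 2, it moves every point of the geodesic by at most $3r$. Now apply Lemma 4(ii) to $a$ and $h$, with $4r$ in place of $r$.

Let $I$ be the initial segment of $[o,a^io]$ of length $(a^io,q)_o$. By (H), each $u\in I$ is within $1$ of $[o,q]$. It is therefore within $2$ of $[o,b^kp]\cup[b^kp,q]$, and so within $3$ of some $z\in P$. By (4) and Lemma 2 we have $|a|_u\le3r$. Hence $|a|_z\le3r+6\le4r$, that is, $z\in Z$.

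Thus $I$ is covered by four sets of diameter at most $104Cr+6\le105Cr$. Its length is at most $420Cr=E$, which proves (5).

### Step 3. Words

A *block* is a word $u=a^ib^k$ with $k\ne0$ and $i$ a nonzero multiple of $n$. By (5) we have $(a^{-i}o,b^ko)_o\le E$. With (3), this gives
$$|u|_o=|a^i|_o+|b^k|_o-2(a^{-i}o,b^ko)_o\ \ge\ 8E\,|i/n|+|k|\tau(b), \tag{6}$$
$$(a^io,uo)_o=|a^i|_o-(a^{-i}o,b^ko)_o\ \ge\ 9E>E+1.$$
For any block $v$, (5) also gives $(a^io,v^{-1}o)_o\le E$. Hence, by (1),
$$(v^{-1}o,uo)_o\le E+1. \tag{7}$$

Let $F$ be the abstract free group on the two symbols $a^n$ and $b$, acting on $X$ through $G$, and let $\|w\|$ be word length in $F$. Suppose that $w=u_1\cdots u_N$ is a product of blocks. By (6) and (7), Lemma 1 applies to the points $x_t=u_1\cdots u_t\,o$ with $c=E+1$. Using $2c+2\le3E$, inequality (6) and $\tau(b)\ge1/C$, we obtain
$$|w|_o\ \ge\ \sum_{t=1}^N\big(|u_t|_o-3E\big)\ \ge\ \|w\|/C.$$

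Any nonempty reduced word becomes a product of blocks, without cancellation, after prefixing $a^n$ if it begins with $b^{\pm1}$ and appending $b$ if it ends with $a^{\pm n}$. So for every $w\in F$,
$$\|w\|/C-|a^n|_o-|b|_o\ \le\ |w|_o\ \le\ \max\{|a^n|_o,|b|_o\}\,\|w\|,$$
where the upper bound is the triangle inequality. Thus $w\mapsto wo$ is a quasi-isometric embedding of $F$. In particular the kernel of $F\to G$ is finite, and hence trivial because $F$ is torsion-free. ∎

## 4. Theorems A and B

*Proof of Theorem A.* A geodesic space with $\delta_0$-slim triangles satisfies (H) with $\delta=4\delta_0$ [GH, Chapter 2, Proposition 21]. In a graph, a geodesic of length at least $L(20\delta_0)+2$ contains two vertices at least $L(20\delta_0)$ apart. Since $5\delta=20\delta_0$, condition (A) holds with
$$K=\lceil K(20\delta_0)\rceil,\qquad L=\big\lceil (L(20\delta_0)+2)/(4\delta_0)\big\rceil .$$
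Take $M$ from Theorem C. Note that if $(g,h)$ is a Schottky pair and $m\ne0$, then so is $(g,h^m)$: a reduced word of length $\ell$ in $g,h^m$ is a reduced word in $g,h$ of length between $\ell$ and $|m|\ell$.

For (1), we may assume by symmetry that $\tau(b)\le\tau(a)$. For $n\ge M$, Theorem C shows that $(a^n,b)$ is a Schottky pair, and hence so is $(a^n,b^m)$.

For (2), take $N=M\max\{\tau(a)/\tau(b),\tau(b)/\tau(a)\}$. By symmetry we may assume $|n|\ge N$, and we conclude in the same way. ∎

*Proof of Theorem B.* As in [F2], apply Theorem A to the action of $\mathrm{Mod}(S)$ on the curve graph, with boundary components treated as punctures. This uses three published facts.

* The curve graph is hyperbolic, and the loxodromic elements are exactly the pseudo-Anosov ones [MM].
* The action is acylindrical [Bo].
* A finitely generated subgroup is convex cocompact if and only if its orbit map to the curve graph is a quasi-isometric embedding [KL, Ha].

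For the torus, the one-holed torus and the four-holed sphere, the curve graph is the Farey graph, on which $\mathrm{Mod}(S)$ acts through $\mathrm{PSL}_2(\mathbb Z)$ with finite kernel. The Farey graph is equivariantly quasi-isometric to the Cayley graph of $\mathrm{PSL}_2(\mathbb Z)$ relative to its cusp subgroup. Acylindricity then holds because a relatively hyperbolic group acts acylindrically on its relative Cayley graph [Os, Proposition 5.2]. Spheres with at most three holes have no pseudo-Anosov elements. ∎

**Remark.** The linear dependence on $\tau(b)/\tau(a)$ in Theorem C cannot be improved. Following the idea of [F2, Example 18], let $\langle a\rangle*\langle t\mid t^2\rangle$ act on its Cayley tree, and put $b=a^nt$ with $n\ge1$. Then $a,b$ are independent and $\tau(b)/\tau(a)=n+1$, but $\langle a^n,b\rangle$ contains the involution $t$.
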